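\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,enumitem}
\newcommand{\FO}{\mathbf{FO}}
\newcommand{\D}{\mathbf D}
\newcommand{\DD}{\mathcal D}
\newcommand{\T}{\mathbf T}
\newcommand{\Fk}{\mathbf{Fk}}
\newcommand{\All}{\mathbf{All}}
\newcommand{\M}{\mathfrak M}
\newcommand{\B}{\mathfrak B}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cneg}{{\sim}}
\newcommand{\const}[1][\cdot]{{=}(#1)}
\newcommand{\down}{{\downarrow}}

\begin{document}
\title{Strongly First Order Dependencies: Removing Relativizability and Refuting Two Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Strongly First Order Dependencies}
\institute{}
\maketitle

\begin{abstract}
A dependency is strongly first order if adding it to First Order Logic with Team Semantics produces no new sentences up to equivalence, and doubly strongly first order if this remains so when its complement is added too. Galliani characterized the doubly strongly first order dependencies under the hypothesis of relativizability. We prove that his characterization holds without this hypothesis. We then show that no comparable characterization exists for strongly first order dependencies. A binary, domain independent dependency refutes the conjecture that they are all definable from upwards closed dependencies, constancy atoms and global disjunction. Two dependencies can be strongly first order separately but not jointly, which refutes a second conjecture. Finally, being strongly first order is $\Pi^0_2$-hard, so no effective normal form captures it.
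\end{abstract}

\section{Introduction}
In Team Semantics \cite{hodges97,vaananen07} a formula is evaluated on a set of assignments, so one can add to First Order Logic atoms that constrain the whole set of values of a tuple of variables. Since the rules for disjunction and existential quantification quantify over such sets, even an atom that expresses a first order property may increase the expressive power. Functional dependence atoms, for instance, yield all of Existential Second Order Logic \cite{vaananen07}. Other atoms, such as constancy atoms and first order upwards closed atoms, add nothing on the level of sentences \cite{upwards}. These are called \emph{strongly first order} \cite{strongly}.

The problem of recognizing them has been pursued in a series of papers by Galliani. Characterizations are known for downwards closed \cite{downwards} and non-jumping \cite{nonjumping} dependencies, and for those that are \emph{doubly} strongly first order, that is, strongly first order together with their complements \cite{doubly,doublyj}. All of these assume a condition called \emph{relativizability}, and \cite{doubly} asks whether it can be dropped. Under the stronger assumption of domain independence there are also characterizations for union closed dependencies \cite{union} and for disjunctive embedded dependencies \cite{ded}. For the general case, two conjectures have been proposed (Section~\ref{sub:sfo}), and \cite{ded} points to an effective classification as the goal.

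This work has four main results.
\begin{enumerate}
\item The characterization of doubly strongly first order dependencies in \cite{doubly} holds for \emph{all} dependencies, and every doubly strongly first order dependency is relativizable (Theorem~\ref{thm:doubly}). Relativizability can also be removed from the downwards closed case (Corollary~\ref{cor:down}).
\item The normal form conjectured in \cite{nonjumping} for strongly first order dependencies fails, already for a binary, domain independent dependency (Theorem~\ref{thm:fork}).
\item A family of strongly first order dependencies need not be strongly first order, contrary to the conjecture of \cite{union} (Theorem~\ref{thm:family}). Hence no strongly first order family can define all strongly first order dependencies.
\item The set of sentences that define strongly first order dependencies is $\Pi^0_2$-hard (Theorem~\ref{thm:hard}). Hence the conjectured normal form cannot be repaired by any other effective one.
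\end{enumerate}

\section{Preliminaries}
\subsection{Notation}
Signatures are finite and models have at least two elements. ``Countable'' includes finite, and ``definable'' means first order definable with parameters. A relation is \emph{$=$-definable} if it is definable by a formula over the empty signature.

For a finite $A\subseteq M$, let $G_A$ be the group of permutations of $M$ that fix $A$ pointwise. Its finitely many orbits on $M^k$ are the \emph{$A$-types}. A relation is $=$-definable with parameters in $A$ if and only if it is a union of $A$-types. For a relation or a set of assignments $X$, we put $\cl_A(X)=\bigcup_{g\in G_A}g[X]$.

We will use two standard facts about recursive saturation \cite[Section 2.4]{ck}. Every consistent theory has a countable recursively saturated model, and in such a model every finite partial elementary map extends to an automorphism.

\subsection{Team Semantics}
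A \emph{team} $X$ is a set of assignments with a common finite domain, and $X(\vec x)=\{s(\vec x):s\in X\}$. Formulas are in Negation Normal Form, and the (lax) rules are as follows.
\begin{description}
\item[TS-lit:] $\M\models_X\lambda$, for a first order literal $\lambda$, iff every $s\in X$ satisfies $\lambda$.
\item[TS-$\wedge$:] $\M\models_X\psi_1\wedge\psi_2$ iff $\M\models_X\psi_1$ and $\M\models_X\psi_2$.
\item[TS-$\vee$:] $\M\models_X\psi_1\vee\psi_2$ iff $X=X_1\cup X_2$ with $\M\models_{X_1}\psi_1$ and $\M\models_{X_2}\psi_2$.
\item[TS-$\exists$:] $\M\models_X\exists v\psi$ iff $X[\sigma/v]=\{s[m/v]:s\in X,\ m\in\sigma(s)\}$ satisfies $\psi$ for some $\sigma:X\to\mathcal P(M)\setminus\{\emptyset\}$.
\item[TS-$\forall$:] $\M\models_X\forall v\psi$ iff $X[M/v]=\{s[m/v]:s\in X,\ m\in M\}$ satisfies $\psi$.
\end{description}
A sentence is true if the team $\{\emptyset\}$ satisfies it. A team satisfies a first order formula if and only if each of its assignments does \cite{vaananen07}.

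A $k$-ary \emph{dependency} \cite{kuusisto}, for $k\geq1$, is an isomorphism-closed class $\D$ of models $(M,R)$ with $R\subseteq M^k$. We write $R\in\D$ when $M$ is understood, and $\cneg\D$ for the complement of $\D$. The logic $\FO(\DD)$ has, for each $\D\in\DD$, atoms with the rule
\begin{description}
\item[TS-$\D$:] $\M\models_X\D\vec x$ iff $(M,X(\vec x))\in\D$.
\end{description}
The \emph{relativized} atom $\D^{(P)}\vec x$ requires instead that $(P^\M,X(\vec x))\in\D$. A family $\DD$ is \emph{relativizable} if every sentence built with its relativized atoms is equivalent to a sentence of $\FO(\DD)$. A dependency is \emph{definable} in a logic if its atom is equivalent, on all teams, to a formula of that logic over the empty signature.

A dependency is \emph{domain independent} if membership of $(M,R)$ depends only on $R$. It is \emph{upwards (downwards) closed} if it is closed under enlarging (shrinking) $R$, and it has the \emph{empty team property} if it always contains $R=\emptyset$. The constancy atom $\const[\vec x]$ says that $|X(\vec x)|\leq1$, and the totality atom $\All(\vec x)$ says that $X(\vec x)=M^{|\vec x|}$. The atoms in $\DD_0$ ignore the team and assert a first order sentence over the empty signature. The \emph{global disjunction} $\psi_1\sqcup\psi_2$ holds in a team iff $\psi_1$ or $\psi_2$ does.

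\subsection{Strongly First Order Dependencies}\label{sub:sfo}
\begin{definition}
A family $\DD$ is \emph{strongly first order} if every sentence of $\FO(\DD)$ is equivalent to a first order sentence. It is \emph{doubly strongly first order} if $\DD\cup\{\cneg\D:\D\in\DD\}$ is strongly first order. The same terms apply to single dependencies.
\end{definition}
A strongly first order $\D$ is defined by a first order sentence $\D(R)$, since it is defined by $\forall\vec x(\neg R\vec x\vee(R\vec x\wedge\D\vec x))$. Constancy atoms and first order upwards closed dependencies form a strongly first order family \cite[Theorem 21]{upwards}. If $\DD$ is strongly first order, then all sentences of $\FO(\DD,\sqcup)$ are equivalent to first order ones \cite[Proposition 14]{nonjumping}. These facts led to the following conjectures.

\begin{conjecture}[{\cite[Conjecture 2]{nonjumping}}]\label{conj:nf}
Upwards closed dependencies, constancy atoms and $\sqcup$ suffice to define every strongly first order dependency.
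\end{conjecture}
\begin{conjecture}[{\cite[Section 2]{union}}]\label{conj:family}
A family is strongly first order whenever each of its members is.
\end{conjecture}

Call a sentence over $\{R\}$ \emph{basic} if it does not mention $R$, or if it has the form
\[
\exists\vec y\,\forall\vec x\,(R\vec x\to\theta(\vec x,\vec y))
\]
with $\theta$ over the empty signature. We borrow two results from \cite[Section 4]{doubly}. Neither proof uses the relativizability of $\D$.

\begin{proposition}\label{prop:source}
\begin{enumerate}[label=(\alph*)]
\item If $\D$ is defined by a Boolean combination of basic sentences, then $\D$ and $\cneg\D$ are definable in $\FO(\DD_0,\sqcup,\const,\All)$. Every sentence of this logic is equivalent to a first order sentence.
\item If $\D$ and $\cneg\D$ are both strongly first order, there is no infinite chain $P_0\subseteq Q_0\subseteq P_1\subseteq Q_1\subseteq\cdots$ over a single domain with all $P_i\in\D$ and all $Q_i\notin\D$.
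\end{enumerate}
\end{proposition}

\subsection{Definable Solutions}
We will show that sentences are first order by finding definable witnesses for their truth. Let $\phi$ be a sentence, and let $\D_1\vec x_1,\dots,\D_r\vec x_r$ be its occurrences of (possibly relativized) dependency atoms, all of them first order.

An \emph{evaluation} $E$ of $\phi$ in $\M$ assigns a team to each occurrence of a subformula. It assigns $\{\emptyset\}$ to $\phi$, passes from a formula to its immediate subformulas as the rules of Team Semantics allow, and gives each first order literal a team that satisfies it. Nothing is required at dependency atoms. The $j$-th \emph{output} $E_j$ is $X(\vec x_j)$, where $X$ is the team of $\D_j\vec x_j$. We call $E$ a \emph{solution} if $E_j\in\D_j$ for all $j$.

Thus $\M\models\phi$ if and only if a solution exists. An evaluation is a finite tuple of relations, and being a solution is a first order property of $(\M,E)$. The image of an evaluation under an automorphism of $\M$ is an evaluation, and so is the componentwise union of two evaluations.

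\begin{lemma}\label{lem:max}
If $E$ is an evaluation and $U_j\supseteq E_j$ are definable in $\M$, there is an evaluation $E'$, definable in $\M$, with $E_j\subseteq E'_j\subseteq U_j$ for all $j$.
\end{lemma}
\begin{proof}
Let $\psi^U$ result from the subformula $\psi$ by replacing each $\D_j\vec x_j$ with $U_j\vec x_j$. By induction on $\psi$, every assignment in the team that $E$ gives to $\psi$ satisfies $\psi^U$. Define $E'$ from the top down: whenever $\psi$ is a disjunct or the scope of an existential quantifier, give it all available assignments that satisfy $\psi^U$. This is a definable evaluation, it contains $E$, and its outputs lie in the $U_j$. \qed
\end{proof}

\begin{lemma}\label{lem:crit}
Suppose that $\phi$ has a solution definable in $\M$ whenever it has a solution $E$ such that $(\M,E)$ is countable and recursively saturated. Then $\phi$ is equivalent to a first order sentence.
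\end{lemma}
\begin{proof}
For each tuple $\theta$ of formulas, let the first order sentence $\gamma_\theta$ say that $\theta$ defines a solution for some choice of parameters. Each $\gamma_\theta$ implies $\phi$. The theory consisting of ``$E$ is a solution'' and all $\neg\gamma_\theta$ has no countable recursively saturated model, so it is inconsistent. By compactness, $\phi$ is equivalent to a finite disjunction of sentences $\gamma_\theta$. \qed
\end{proof}

We say that $R\in\D$ is \emph{settled} in $\M$ if there is a definable $U\supseteq R$ such that $\D$ contains every relation between $R$ and $U$. By Lemma~\ref{lem:max}, if all outputs of some evaluation are settled, then there is a definable solution. This is a semantic form of the idea behind the theorem on upwards closed dependencies in \cite{upwards}.

\section{Covering by $=$-Definable Relations}
Relativizability enters \cite{doubly} through a result derived from \cite{downwards}: every relation in a relativizable, strongly first order $\D$ lies inside an $=$-definable one in $\D$. In this section we prove this for countable domains without relativizability.

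The first step is to see that $\D$ must contain relations that meet many prescribed sets. As in the proof of Proposition~\ref{prop:source}(b), we will give a nonstandard value to a numerical parameter. Fix $R\subseteq M^k$ and a finite $A\subseteq M$. A set $H\subseteq M^k$ is \emph{$n$-dense} if, for all $g\in G_A$ and all $C\subseteq M$ with $|C|\leq n$, some $h\in G_A$ agrees with $g$ on $C$ and satisfies $h[R]\cap H\neq\emptyset$.

\begin{lemma}\label{lem:generic}
Let $\D$ be strongly first order, let $M$ be countably infinite, let $R\in\D$, and put $V=\cl_A(R)$. For each $n\in\mathbb N$, let $\mathcal H_n$ be a countable family of $n$-dense subsets of $V$ with $V\in\mathcal H_n$. Then, for some $n$, there is an $X\in\D$ with $X\subseteq V$ that meets every member of $\mathcal H_n$.
\end{lemma}
\begin{proof}
Identify $M$ with $\mathbb N$, and enumerate $\mathcal H_n$ as $(H_{n,z})_{z\in M}$, allowing repetitions. Let $\M=(M,<,R,H,(a)_{a\in A})$, where $Hnz\vec x$ means $\vec x\in H_{n,z}$. For a new constant $c$, the sentence
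\[
\chi(c)=\forall z\,\exists\vec x\,(Hcz\vec x\wedge\D\vec x)
\]
says that some $X\in\D$ is contained in $\bigcup_zH_{c,z}$ and meets every $H_{c,z}$. It is equivalent to a first order sentence $\psi(c)$, and it suffices to prove $\M\models\exists c\,\psi(c)$.

For fixed $m$, being $m$-dense is a first order property. It says that for all $m$-tuples $\vec a,\vec b$ of the same $A$-type there are $\vec t\in R$ and $\vec t'$ in the set such that $\vec a\vec t$ and $\vec b\vec t'$ have the same $A$-type. In $\M$ this holds of $H_{n,z}$ whenever $n\geq m$. Let $\M^*$ be a countable proper elementary extension of $\M$, and let $c$ be a nonstandard element. Then every $H^*_{c,z}$ is $m$-dense for every standard $m$.

It follows that any finite partial injection of $M^*$ that is the identity on $A$ has a finite extension that maps a tuple of $R^*$ into a given $H^*_{c,z}$. It can also be extended so as to have a given element in its domain and range. Meeting these countably many requirements in turn, we obtain a permutation $g$ of $M^*$ that fixes $A$ pointwise and is such that $g[R^*]$ meets every $H^*_{c,z}$.

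Now $g[R^*]\in\D$, because $\D$ is first order and closed under isomorphisms. Also, $g[R^*]\subseteq V^*=\bigcup_zH^*_{c,z}$. So $\chi(c)$ holds in $\M^*$, and $\exists c\,\psi(c)$ holds in $\M^*$ and in $\M$. \qed
\end{proof}

We apply the lemma to fill in the $A$-types that $R$ meets, starting from the largest ones. The \emph{support} of a tuple is the set of its coordinates outside $A$, and the \emph{dimension} of an $A$-type is the size of the supports of its tuples. Families of tuples with disjoint supports also play a role in \cite{ded}.

\begin{theorem}\label{thm:cover}
Let $\D$ be strongly first order, let $M$ be countable, let $(M,R)\in\D$, and let $U\supseteq R$ be $=$-definable. Then there is an $=$-definable $Y\in\D$ with $R\subseteq Y\subseteq U$.
\end{theorem}
\begin{proof}
If $M$ is finite, take $Y=R$. Assume that $M$ is infinite. Call $X\subseteq U$ \emph{uncovered} if $X\in\D$ and no $=$-definable $Y\in\D$ satisfies $X\subseteq Y\subseteq U$. Say that $X$ has \emph{rank at most $d$ over $A$} if $U$ is a union of $A$-types and every $A$-type of dimension greater than $d$ is contained in $X$ or disjoint from it. This property survives enlarging $A$, and it holds for $d=k$ and a suitable $A$.

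Suppose that uncovered relations exist. Choose one, again called $R$, and a set $A$, so that $d$ is as small as possible. An uncovered relation is not $=$-definable, so $d\geq1$ and $R\neq\emptyset$.

Call an $A$-type $\tau$ of dimension $d$ \emph{large} if every finite set is avoided by the support of some tuple in $R\cap\tau$. For each such type that is not large, choose a finite set that meets all these supports. Add the chosen sets to $A$, obtaining $A'$. An $A'$-type of dimension $d$ either lies in an $A$-type of greater dimension, or consists of the tuples of an $A$-type of dimension $d$ whose supports avoid $A'$. In both cases it is large or disjoint from $R$. So we may assume that every $A$-type of dimension $d$ is large or disjoint from $R$.

Put $V=\cl_A(R)\subseteq U$, and let $\mathcal H_n$ consist of the following sets:
\begin{enumerate}[label=(\alph*)]
\item $V$ itself;
\item the singletons $\{\vec t\}$, where $\vec t$ lies in an $A$-type of dimension greater than $d$ that is contained in $R$;
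\item the sets of $n+1$ tuples with pairwise disjoint supports from a single large type;
\item the sets $V\setminus Y$, where $Y\in\D$ is $=$-definable and $Y\subseteq U$.
\end{enumerate}
This family is countable, and we check that its members are $n$-dense. Let $g\in G_A$ and $|C|\leq n$. For (a) and (b) we can take $h=g$. We can do so for (d) as well: if $g[R]\subseteq Y$, then $g^{-1}[Y]$ is an $=$-definable member of $\D$ between $R$ and $U$, which is impossible. For (c), one of the $n+1$ tuples, say $\vec t'$, has a support that avoids $g[C]$. By largeness, some $\vec t\in R$ of the same type has a support that avoids $C$. Then some $h\in G_A$ agrees with $g$ on $C$ and maps $\vec t$ to $\vec t'$.

Let $n$ and $X$ be given by Lemma~\ref{lem:generic}. By (d), $X$ is uncovered. By (c), if $\tau$ is large then $\tau\setminus X$ does not contain $n+1$ tuples with pairwise disjoint supports. The union of the supports of a maximal such family is then a finite set that meets the support of every tuple in $\tau\setminus X$. Add these finite sets to $A$, obtaining $A''$.

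Let $\rho$ be an $A''$-type of dimension at least $d$, and let $\tau\supseteq\rho$ be its $A$-type. If $\tau$ is disjoint from $R$, then it is disjoint from $V$, and so from $X$. If $\tau$ meets $R$ and has dimension greater than $d$, then $\tau\subseteq X$ by (b). Otherwise $\tau$ is large and the tuples of $\rho$ have no coordinates in $A''\setminus A$, so $\rho\subseteq X$. Thus $X$ has rank at most $d-1$ over $A''$, contradicting the choice of $d$. \qed
\end{proof}

This already removes relativizability from \cite[Theorem 4.5]{downwards}.

\begin{corollary}\label{cor:down}
A downwards closed dependency $\D$ with the empty team property is strongly first order if and only if it is definable in $\FO(\const)$.
\end{corollary}
\begin{proof}
Only one direction needs proof, so let $\D$ be strongly first order. For $\theta(\vec x,\vec y)$ over the empty signature, let $\hat\theta(\vec x,\vec y)$ say that $\theta(\vec x,\vec y)$ holds and that the relation $\theta(\cdot,\vec y)$ is in $\D$. Every sentence $\exists\vec y\forall\vec x(R\vec x\to\hat\theta)$ implies $\D(R)$. By Theorem~\ref{thm:cover}, every countable model of $\D(R)$ satisfies one of them. By the L\"owenheim--Skolem and compactness theorems, $\D(R)$ is equivalent to a finite disjunction of them. So $\D\vec x$ is equivalent to $\bigsqcup_i\exists\vec y(\const[\vec y]\wedge\hat\theta_i)$. For formulas satisfied by the empty team, $\psi_1\sqcup\psi_2$ is equivalent to $\exists pq(\const[pq]\wedge((p=q\wedge\psi_1)\vee(p\neq q\wedge\psi_2)))$. \qed
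\end{proof}

\section{Characterizing Doubly Strongly First Order Dependencies}
We can now prove the theorem of \cite{doubly} for arbitrary dependencies. We follow its strategy of building an alternating chain, with Theorem~\ref{thm:cover} supplying the steps.

\begin{theorem}\label{thm:doubly}
For every dependency $\D$, the following are equivalent:
\begin{enumerate}[label=\roman*)]
\item $\D$ is defined by a Boolean combination of basic sentences;
\item $\D$ and $\cneg\D$ are definable in $\FO(\DD_0,\sqcup,\const,\All)$;
\item $\D$ is doubly strongly first order;
\item $\D$ and $\cneg\D$ are each strongly first order.
\end{enumerate}
Moreover, every family of such dependencies is doubly strongly first order and relativizable.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:source}(a) gives i) $\Rightarrow$ ii) $\Rightarrow$ iii), and iii) $\Rightarrow$ iv) is trivial.

Assume iv). By compactness, i) follows if any two models that agree on all basic sentences agree on $\D(R)$. Suppose instead that $(M,R)\in\D$ and $(M',S)\notin\D$ agree on all basic sentences. We may take both models to be countable. They then have the same cardinality, so we may assume $M'=M$. By a \emph{copy} of a relation we mean its image under a permutation of $M$.

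We claim that an $=$-definable $U$ contains a copy of $R$ if and only if it contains a copy of $S$. Let $U$ be defined by $\theta(\vec x,\vec a)$, where $\theta(\vec x,\vec y)$ includes a conjunct saying that $\vec y$ satisfies the same equalities and inequalities as $\vec a$. If $U$ contains a copy of $R$, then $(M,R)\models\exists\vec y\forall\vec x(R\vec x\to\theta)$. So $S$ is contained in the relation defined by $\theta(\vec x,\vec b)$ for some $\vec b$. Either $S$ is empty, or some permutation maps $\vec b$ to $\vec a$ and hence maps $S$ into $U$. The converse is symmetric.

Start from $U_0=M^k$. Given an $=$-definable $U_n$ that contains copies of both relations, apply Theorem~\ref{thm:cover} inside $U_n$. Use $\D$ and a copy of $R$ if $n$ is even, and $\cneg\D$ and a copy of $S$ if $n$ is odd. We obtain an $=$-definable $U_{n+1}\subseteq U_n$, which by the claim again contains copies of both relations. The members of $U_1\supseteq U_2\supseteq\cdots$ lie alternately in $\D$ and in $\cneg\D$. Reading initial segments backwards gives arbitrarily long increasing alternating chains, and compactness gives an infinite one. This contradicts Proposition~\ref{prop:source}(b), so i) holds.

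For the last statement, let $\D$ satisfy i) and let $R\in\D$. Put the Boolean combination in disjunctive normal form and take a disjunct true of $R$. Each of its conjuncts $\exists\vec y\forall\vec x(R\vec x\to\theta)$ provides a definable relation $\theta(\cdot,\vec a)\supseteq R$. Let $U$ be the intersection of these relations (or $M^k$ if there are none). The remaining conjuncts are preserved when $R$ is enlarged, so $U$ shows that $R$ is settled. The same argument works with $P$ in place of $M$, and i) is closed under complements. By Lemmas~\ref{lem:max} and~\ref{lem:crit}, every sentence built from such dependencies and their complements, relativized or not, is equivalent to a first order sentence. \qed
\end{proof}

\section{A Counterexample to the Conjectured Normal Form}
We now turn to dependencies whose complements need not be strongly first order. A \emph{fork} of a binary relation $R$ is an element $a$ such that $Rab$ holds for at least two elements $b$. Let
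\[
\Fk=\{(M,R): \text{the number of forks of $R$ is different from }1\}.
\]
This dependency is first order and domain independent, and it has the empty team property. To separate it from the class in Conjecture~\ref{conj:nf}, we show that satisfaction in that class is stable under adding assignments that resemble the existing ones.

\begin{lemma}\label{lem:stable}
Let $\xi$ be a formula over the empty signature that uses only constancy atoms, upwards closed dependencies and $\sqcup$ beyond First Order Logic. If $M\models_X\xi$, then there is a finite $A\subseteq M$ such that $M\models_Y\xi$ whenever $X\subseteq Y\subseteq\cl_A(X)$.
\end{lemma}
\begin{proof}
We use induction on $\xi$, noting that if $A$ works then so does any larger finite set. For literals and upwards closed atoms take $A=\emptyset$. For a constancy atom let $A$ contain the constant values, if there are any. The cases of $\wedge$ and $\sqcup$ are immediate.

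For a disjunction witnessed by $X=X_1\cup X_2$, take an $A$ that works for both parts, and split $Y$ into the teams $Y\cap\cl_A(X_i)$. For $\forall v\psi$, note that $X[M/v]\subseteq Y[M/v]\subseteq\cl_A(X[M/v])$. For $\exists v\psi$ witnessed by $X'=X[\sigma/v]$, take an $A$ that works for $X'$, and for $s\in Y$ put $\sigma'(s)=\{m:s[m/v]\in\cl_A(X')\}$. This set is nonempty, because $s=g\circ s_0$ for some $g\in G_A$ and $s_0\in X$, and then it contains $g[\sigma(s_0)]$. Finally, $X'\subseteq Y[\sigma'/v]\subseteq\cl_A(X')$. \qed
\end{proof}

\begin{theorem}\label{thm:fork}
$\Fk$ is strongly first order, but it is not definable from upwards closed dependencies, constancy atoms and global disjunction. Thus Conjecture~\ref{conj:nf} is false.
\end{theorem}
\begin{proof}
Let $E$ be a solution of a sentence of $\FO(\Fk)$ in $\M$. Choose definable relations $U_j\supseteq E_j$ so that as many of them as possible have no forks, and let $E'$ be given by Lemma~\ref{lem:max}.

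Suppose that some $E'_j$ has exactly one fork $a$. Then $U_j$ has a fork. On the other hand $E_j$ has none, since it is contained in $E'_j$ and belongs to $\Fk$. Delete from $E'_j$ all pairs $(a,b)$ that are not in $E_j$. The result contains $E_j$ and has no forks. It is also definable, because $E_j$ contains at most one pair $(a,b)$. This contradicts the choice of the $U_j$. So $E'$ is a definable solution, and Lemma~\ref{lem:crit} shows that $\Fk$ is strongly first order.

For the second claim, let $R=\{(n,n+1):n\in\mathbb N\}$, so that $(\mathbb N,R)\in\Fk$. Given a finite $A\subseteq\mathbb N$, take $n$ above all elements of $A$. Then $R\cup\{(n,n+2)\}$ lies between $R$ and $\cl_A(R)$ and has exactly one fork. By Lemma~\ref{lem:stable}, no formula of the stated kind defines $\Fk$. \qed
\end{proof}

\section{Families and Effective Characterizations}
One might hope to repair Conjecture~\ref{conj:nf} by admitting $\Fk$ and similar atoms. In this section we show that no such repair is possible.

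The idea is as follows. The existence of a branch through a tree is not a first order property. We consider atoms that accept branches and also accept certain finitely described ways of splitting. If a branch is not definable, we can join it with some of its images under automorphisms to obtain such a splitting, and this makes each atom strongly first order. However, two atoms may accept incompatible splittings, and then their conjunction accepts only branches.

\subsection{Branches and Fronts}
A \emph{leveled tree} is a model $(M,\leq,\preceq)$ such that:
\begin{itemize}
\item $\leq$ is a partial order in which the predecessors of each node form a chain (every node counts as its own predecessor);
\item $\preceq$ is a total preorder, whose equivalence classes are called \emph{levels}, and $u<v$ implies $u\prec v$;
\item every node has a predecessor, necessarily unique, on each lower level.
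\end{itemize}
A \emph{branch} is a chain $Q$ such that for every $z$ there is a $q\in Q$ with $z\preceq q$. Its downward closure $\down Q$ is a chain with exactly one node on each level. Two different closures of this kind differ on all sufficiently high levels.

A \emph{background} is a relational expansion of a leveled tree that includes a binary relation $K$. The sets $\{v:Kzv\}$, for $z\in M$, are called \emph{admissible}. The background \emph{admits} $m$ if all $m$-element sets are admissible.

\begin{definition}
Let $C$ be an admissible set with at least two elements, and let $w_1\neq w_2$. The set $F=C\cup\{w_1,w_2\}$, so divided, is a \emph{front} of $Q\subseteq M$ of \emph{weight} $|C|$ if it lies on a single level and the following hold:
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item there are distinct nodes $u,w$ on a common level such that $u$ is below all of $C$ and $w$ is below $w_1$ and $w_2$;
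\item on some level, $w_1$ and $w_2$ have the same predecessor, while the elements of $C$ have pairwise distinct predecessors;
\item every element of $F$ is below an element of $Q$, and every element of $Q$ is comparable with an element of $F$.
\end{enumerate}
\end{definition}
Informally, $Q$ divides into two sides, and one side has $|C|$ nodes when the other divides for the first time. Having a front is a first order property of $Q$ and the background. The next lemma shows that a finite weight is an invariant of $Q$.

\begin{lemma}\label{lem:weight}
If $Q$ has fronts of finite weights $m$ and $m'$, possibly in two different backgrounds on the same leveled tree, then $m=m'$.
\end{lemma}
\begin{proof}
Let the fronts be $F=C\cup\{w_1,w_2\}$ and $F'=C'\cup\{w'_1,w'_2\}$, where the level of $F$ is not above that of $F'$. By (F3), every element of either front is comparable with an element of the other. So $F$ is the set of predecessors of $F'$ on the level of $F$.

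Consequently $F'$ has exactly two predecessors on each of the two levels given by (F1). Each of these levels partitions $F'$ into two parts. One partition refines the other, so both are the partition into $C'$ and $\{w'_1,w'_2\}$.

For each level up to that of $F'$, consider the pair that counts the predecessors of $C'$ and of $\{w'_1,w'_2\}$ on that level. Both coordinates are nondecreasing, so these pairs form a chain in the product order on $\mathbb N^2$. Because of $F'$, the chain contains $(m',1)$ and $(m',2)$. Because of $F$, it contains either $(m,1)$ and $(m,2)$, or $(1,m)$ and $(2,m)$. The second case is impossible, since $m,m'\geq2$ makes $(1,m)$ and $(m',1)$ incomparable. Comparing $(m,2)$ with $(m',1)$ now gives $m'\leq m$, and comparing $(m',2)$ with $(m,1)$ gives $m\leq m'$. \qed
\end{proof}

\subsection{The Dependencies $\T_\alpha$}
Let $\alpha$ be a first order sentence in a signature $\Lambda$ of backgrounds. We consider tuples that consist of two blocks of length $\mathrm{ar}(B)$ for each $B\in\Lambda$, followed by one last coordinate. For a set $R$ of such tuples, let $B^+$, $B^-$ and $Q$ denote its projections onto these blocks and onto the last coordinate.

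\begin{definition}
$(M,R)\in\T_\alpha$ if and only if $B^+\cup B^-=M^{\mathrm{ar}(B)}$ for all $B\in\Lambda$ and one of the following holds:
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item $B^+\cap B^-\neq\emptyset$ for some $B\in\Lambda$;
\item the relations $B^+$ form a background that satisfies $\alpha$ and in which $Q$ is a branch or has a front.
\end{enumerate}
\end{definition}
This is a first order dependency. To analyze it we need a simultaneous version of a familiar definability argument, which goes back to Svenonius.

\begin{lemma}\label{lem:aut}
Let $(\M,E)$ be countable and recursively saturated, and let $Z_1,\dots,Z_n$ be definable in $(\M,E)$ but not in $\M$. For every finite $A\subseteq M$, there is an automorphism $f$ of $\M$ that fixes $A$ pointwise and satisfies $f[Z_j]\neq Z_j$ for all $j$.
\end{lemma}
\begin{proof}
Let $p$ be a finite partial elementary map of $\M$ with domain $\vec a$. There are $\vec t\in Z_j$ and $\vec t'\notin Z_j$ that have the same type over $\vec a$ in $\M$. Otherwise, by recursive saturation, finitely many formulas over $\vec a$ would separate all such pairs, and $Z_j$ would be definable in $\M$.

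Extend $p$ elementarily by $\vec t\mapsto\vec b$ for some $\vec b$. Extending it by $\vec t'\mapsto\vec b$ instead is also elementary. Choose the second extension if $\vec b\in Z_j$ and the first one otherwise. Then no automorphism that extends the chosen map preserves $Z_j$. Starting from the identity on $A$, do this for each $j$ in turn, and extend the result to an automorphism. \qed
\end{proof}

\begin{lemma}\label{lem:pos}
Let $\mathcal A$ be a set of sentences such that any finitely many backgrounds, each satisfying some member of $\mathcal A$, admit a common $m\geq2$. Then $\{\T_\alpha:\alpha\in\mathcal A\}$ is strongly first order and relativizable.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:crit}. Let $E$ be a solution such that $(\M,E)$ is countable and recursively saturated. Below, ``definable'' refers to $\M$. An output $E_j$ is settled in each of the following cases.
\begin{enumerate}
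\item It satisfies (T1). Then every larger relation is in $\T_\alpha$.
\item It does not satisfy (T1), its background is definable, and $Q$ has a front $F$. Then each $B^-$ is the complement of $B^+$, and $F$ is definable because $C$ is admissible. Let $U$ consist of the tuples whose blocks lie in the respective $B^+$ and $B^-$ and whose last coordinate is comparable with an element of $F$. Every relation between $E_j$ and $U$ has the same background and still has $F$ as a front.
\item It does not satisfy (T1), its background is definable, and $Q$ is a branch with $\down Q$ definable. Argue as in case 2, with the last coordinate restricted to $\down Q$.
\end{enumerate}
The other outputs are of two kinds. Let $I$ be the set of the remaining indices $j$ for which some $B^+$ is not definable, and let $Z_j$ be such a $B^+$. Let $J$ be the set of all other remaining indices. For $j\in J$, the background is definable and $Q$ is a branch, but $Z_j=\down Q$ is not definable.

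Fix a finite $A$ over which we can define the bounds $U$ of the settled outputs and the backgrounds for $j\in J$. Choose an $m\geq2$ that all these backgrounds admit.

We construct automorphisms $g_1,\dots,g_{m+2}$ of $\M$ that fix $A$ pointwise. They preserve the backgrounds for $j\in J$, so each $g_i[Z_j]$ is again the closure of a branch. We also construct, for each $j\in J$, levels $\ell^i_j$ on which $g_1[Z_j],\dots,g_i[Z_j]$ pass through pairwise distinct nodes.

Let $g_1$ be the identity and let $\ell^1_j$ be arbitrary. To pass from $i$ to $i+1$, put $p=1$ if $i\leq m$ and $p=2$ if $i=m+1$. For $j\in J$, let $a_j$ be the node of $Z_j$ that $g_p$ sends to the level $\ell^i_j$. By Lemma~\ref{lem:aut}, some automorphism $f$ fixes $A$ and all the $a_j$ and moves every $Z_j$ with $j\in I\cup J$. Put $g_{i+1}=g_p\circ f$. For $j\in J$, the set $g_{i+1}[Z_j]$ differs from $g_p[Z_j]$ but agrees with it on the level $\ell^i_j$. It therefore differs from all of $g_1[Z_j],\dots,g_i[Z_j]$, and we can choose a suitable level $\ell^{i+1}_j$ above $\ell^i_j$.

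Consider the evaluation $E^*=g_1[E]\cup\dots\cup g_{m+2}[E]$. We claim that all its outputs are settled.

If $E_j$ was settled by $U$, then $E_j\subseteq E^*_j\subseteq U$, because $U$ is definable over $A$. So $E^*_j$ is settled too.

If $j\in I$, then $g_2$ moves $B^+$, so $B^+\cup g_2[B^+]$ meets $B^-\cup g_2[B^-]$. Thus $E^*_j$ falls under case 1.

If $j\in J$, then $E^*_j$ has the same background as $E_j$. On the level $\ell^{m+2}_j$, let $w_1$ and $w_2$ be the nodes of $g_2[Z_j]$ and $g_{m+2}[Z_j]$, and let $C$ consist of the nodes of the other $m$ sets $g_i[Z_j]$. The set $C$ is admissible by the choice of $m$. The level $\ell^2_j$ witnesses (F1), and the level $\ell^{m+1}_j$ witnesses (F2). Condition (F3) holds for $\bigcup_ig_i[Q]$ because each $g_i[Q]$ is a branch. Thus $E^*_j$ falls under case 2.

So there is a definable solution, as required. For relativized atoms the argument is the same with $P$ in place of $M$, since $P$ is definable without parameters. Hence sentences with relativized atoms are also equivalent to first order ones. \qed
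\end{proof}

For the opposite direction, fix an Aronszajn tree $\mathfrak T$ in which every node has extensions on all higher levels. Such a tree exists in ZFC \cite[Chapter II, Section 5]{kunen}. It is a leveled tree of height $\omega_1$ and cardinality $\aleph_1$, and it has no branch.

\begin{lemma}\label{lem:neg}
Let $\B_1,\dots,\B_n$ be backgrounds on $\mathfrak T$ with $\B_i\models\alpha_i$, none of whose relations is empty or full. Suppose that all their admissible sets are finite, and that no $m\geq2$ is the size of an admissible set in every $\B_i$. Then $\{\T_{\alpha_1},\dots,\T_{\alpha_n}\}$ is not strongly first order.
\end{lemma}
\begin{proof}
Let $\M$ expand $\mathfrak T$ by the relations of all the $\B_i$, under separate names. Let $\beta_i(\vec y)$ be the conjunction of literals saying that, for each relation $B$ of $\B_i$, the first corresponding block of $\vec y$ is in $B$ and the second is not. Consider
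\[
\phi=\forall z\,\exists q\,\Bigl(z\preceq q\wedge\bigwedge_{i=1}^n\exists\vec y_i\,\bigl(\beta_i(\vec y_i)\wedge\T_{\alpha_i}\vec y_iq\bigr)\Bigr).
\]
Suppose that $\phi$ has a solution in $\M$. In its $i$-th output we have $B^+\subseteq B$ and $B^-\cap B=\emptyset$. So (T1) fails, and $B^+=B$ because $B^+\cup B^-$ is full. The set $Q$ of values of $q$ is the same for all outputs, and it is not a branch. Hence it has a front in every $\B_i$. By Lemma~\ref{lem:weight} these fronts all have the same weight, contrary to our hypothesis. So $\phi$ is false in $\M$.

Now let $\M'$ be a countable elementary submodel of $\M$. Every node of $\M'$ has extensions on all higher levels of $\M'$, so by running through an enumeration of $\M'$ we can build a branch $Q$. For each $z$, choose all $q\in Q$ with $z\preceq q$, and then all $\vec y_i$ that satisfy $\beta_i$. Every output satisfies (T2), so $\phi$ is true in $\M'$. Therefore $\phi$ is not equivalent to a first order sentence. \qed
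\end{proof}

\subsection{Consequences}
Suitable choices of $\alpha$ now give the remaining two results.

\begin{theorem}\label{thm:family}
For every $n\geq2$ there are $n$ relativizable dependencies such that any $n-1$ of them form a strongly first order family, while all $n$ together do not. In particular, Conjecture~\ref{conj:family} is false.
\end{theorem}
\begin{proof}
Let $S=\{2,\dots,n+1\}$ and $\Lambda=\{\leq,\preceq,K\}$. For $i\in S$, let $\alpha_i$ say that the background admits every $m\in S\setminus\{i\}$. If $\alpha_i$ is left out, every background that satisfies one of the other sentences admits $i$, and Lemma~\ref{lem:pos} applies.

For the whole family, let the admissible sets of $\B_i$ be exactly the subsets of $\mathfrak T$ whose size is in $S\setminus\{i\}$. There are $\aleph_1$ such sets, so they can be indexed by the nodes. Lemma~\ref{lem:neg} applies. \qed
\end{proof}

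\begin{corollary}
There is no strongly first order family $\mathcal E$ such that every strongly first order dependency is definable in $\FO(\mathcal E,\sqcup)$.
\end{corollary}
\begin{proof}
The two dependencies given by Theorem~\ref{thm:family} for $n=2$ would be definable in $\FO(\mathcal E,\sqcup)$, and so would be jointly strongly first order. \qed
\end{proof}

\begin{theorem}\label{thm:hard}
For some fixed $k$, the set of first order sentences over a $k$-ary symbol $R$ that define strongly first order dependencies is $\Pi^0_2$-hard. Consequently, there is no recursively enumerable set of first order sentences that define exactly the strongly first order dependencies. Both statements also hold for relativizable, strongly first order dependencies.
\end{theorem}
\begin{proof}
Let $W_e$ be the $e$-th recursively enumerable set, and let $\delta_e(x)$ be a $\Sigma_1$ formula of arithmetic, computed from $e$, that defines $W_e$ in $\mathbb N$. The set of those $e$ for which $W_e$ is infinite is $\Pi^0_2$-complete \cite{soare}.

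Let $\Lambda$ contain $\leq$, $\preceq$, $K$, a predicate $N$, the graphs of zero, successor, addition and multiplication, and binary symbols $\in$ and $\mathit{Size}$. The \emph{members} of $z$ are the $v$ with $v\in z$. Let $\alpha_e$ state the following.
\begin{enumerate}[label=(\alph*)]
\item $N$, with the given operations, is a model of Robinson arithmetic.
\item Some $z$ without members satisfies $\mathit{Size}(z,0)$. If $n$ is in $N$, $\mathit{Size}(z,n)$ holds and $v\notin z$, then some $z'$, whose members are exactly $v$ and the members of $z$, satisfies $\mathit{Size}(z',n+1)$.
\item For all $n$ in $N$ that satisfy $\delta_e$ there, with at most one exception, the members of any $z$ with $\mathit{Size}(z,n)$ form an admissible set.
\end{enumerate}
Robinson arithmetic proves all true $\Sigma_1$ sentences and proves that distinct numerals are unequal \cite[Chapter I]{hp}. By (b), every $m$-element set is the set of members of some $z$ with $\mathit{Size}(z,\overline m)$, where $\overline m$ is the numeral for $m$. So every background that satisfies $\alpha_e$ admits all elements of $W_e$ with at most one exception. If $W_e$ is infinite, Lemma~\ref{lem:pos} shows that $\T_{\alpha_e}$ is strongly first order and relativizable.

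Suppose that $W_e$ is finite. For each $d\in W_e\cup\{0\}$, define a background $\B_d$ on $\mathfrak T$ as follows. Let $N$ be a copy of the standard natural numbers, let the sets of members be exactly the finite sets of nodes, and let $\mathit{Size}$ give their true sizes. Let the admissible sets be those whose size is in $(W_e\setminus\{d\})\cup\{1\}$. These finitely many backgrounds satisfy $\alpha_e$ and the hypotheses of Lemma~\ref{lem:neg}. So $\T_{\alpha_e}$ is not strongly first order.

The sentence that defines $\T_{\alpha_e}$ is computable from $e$, and its arity does not depend on $e$. This proves hardness. If a recursively enumerable set of sentences defined exactly the dependencies in question, then by the completeness theorem the set of \emph{all} sentences that define them would be recursively enumerable. This is impossible for a $\Pi^0_2$-hard set. \qed
\end{proof}

By contrast, Theorem~\ref{thm:doubly} shows that the sentences defining doubly strongly first order dependencies do form a recursively enumerable set.

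\section{Conclusions and Further Work}
The doubly strongly first order dependencies are now characterized without side conditions. They are the Boolean combinations of basic sentences, they are relativizable, and they can be combined freely. The strongly first order dependencies behave differently. They do not all have the conjectured normal form, they cannot be combined freely, and they have no effective normal form at all.

Two questions remain open. First, we have shown that relativizability is automatic for doubly strongly first order dependencies, but we do not know whether it is automatic for all strongly first order ones.

Second, $\Fk$ is domain independent, but the dependencies $\T_\alpha$ are not, since both the background and the notion of branch refer to the whole domain. So Conjecture~\ref{conj:nf} fails even for domain independent dependencies, whereas our results leave open whether Conjecture~\ref{conj:family} holds for them and whether they admit an effective characterization.

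\end{document}
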